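\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Po}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\VMOA}{\mathrm{VMOA}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}

\title[Generalized Ces\`aro operators and Toeplitz algebras]
{Generalized Ces\`aro Operators, Rhaly Operators,\\ and the Toeplitz Algebras of $H^p$}
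\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sang, and independently Bellavita and Stylogiannis, showed that the Ces\`aro
operator lies in the Toeplitz algebra of $H^2$. Sang also determined the Rhaly
operators in this algebra. We solve the membership problem for all generalized
Ces\`aro operators $V_g$, $g\in\BMOA$, on all spaces $H^p$, $0<p<\infty$.
For $p>1$ every $V_g$ is in the Toeplitz algebra, and one approximating sequence
serves for all exponents and all Muckenhoupt weights. For $p\le1$ only the compact
$V_g$ are in it. For $1<p<\infty$ we find, up to constants, the distance from any
bounded Rhaly operator to the Toeplitz and Hankel algebras. We also prove that a
compressed Calder\'on--Zygmund operator lies in either algebra exactly when its
Berezin transform extends continuously to the maximal ideal space of $H^\infty$.
The main tool is a sufficient condition for membership that involves only the size
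of an integral kernel.
\end{abstract}

\maketitle

\section{Introduction}

We write $\D$ for the unit disk, $\T$ for its boundary, and $dA$, $dm$ for their
normalized Lebesgue measures. Functions in the Hardy space $H^p$ are identified
with their boundary values. For $1<p<\infty$ and a Muckenhoupt weight $w\in A_p$,
the closure of the analytic polynomials in $L^p(w)$ is denoted by $H^p(w)$.

An analytic function $g$ on $\D$ induces the \emph{generalized Ces\`aro operator}
\[
(V_gf)(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta .
\]
For each $0<p<\infty$, it is bounded on $H^p$ if and only if $g\in\BMOA$, and
compact if and only if $g\in\VMOA$ \cite{AS,AC}. If $g=-\log(1-z)$, then
$V_g=S\mathcal C$, where $S$ is the shift and $\mathcal C$ is the Ces\`aro
operator. A second generalization of $\mathcal C$ is the \emph{Rhaly operator} of a
sequence $a=(a_n)_{n\ge1}$,
\[
(\mathcal R_af)(z)=\sum_{n\ge1}a_ns_n(f)z^{n-1},
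\qquad s_n(f)=\sum_{k=0}^{n-1}\hat f(k).
\]
It equals $\mathcal C$ when $a_n=1/n$.

Let $P$ be the Riesz projection and let $(Jf)(x)=\bar xf(\bar x)$. The Toeplitz and
Hankel operators with symbol $\phi\in L^\infty$ are $T_\phi f=P(\phi f)$ and
$H_\phi f=PJ(\phi f)$. We use the following classes, where $0<p<\infty$.
\begin{itemize}
\item $\mathbf T_0$ is the algebra generated by the operators $T_\phi$, with no
closure taken.
\item $\mathbf T_p$, the Toeplitz algebra, is the closed subalgebra of $B(H^p)$
generated by those $T_\phi$ that are bounded on $H^p$. For $p>1$ all of them are.
\item $\mathbf T_p^+$, the Hankel algebra, is the closed subalgebra generated by
those $T_\phi$ and $H_\phi$ that are bounded on $H^p$.
\item $\mathbf Q_p$ is the closed commutator ideal of $\mathbf T_p$.
\end{itemize}
Thus $\mathbf Q_p\subset\mathbf T_p\subset\mathbf T_p^+$.

The question whether $\mathcal C\in\mathbf T_2$ goes back to Barr\'{\i}a and Halmos
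\cite{BH}. Sang \cite{Sang} proved that $\mathcal C\in\mathbf Q_2$. Bellavita and
Stylogiannis \cite{BS2} gave an independent proof, which covers a family of
sampled-ratio matrices. Earlier, in \cite[Section 5]{BS1}, they had considered the
operators $V_g$ and tentatively suggested that no noncompact one lies in
$\mathbf T_2$. The Ces\`aro operator rules this out, but leaves the general problem.

\smallskip\noindent\textbf{Question 1.}
\emph{For which $g$ and $p$ is $V_g$ in $\mathbf T_p$?}\smallskip

Sang \cite[Theorem 1.2]{Sang} also showed that a bounded Rhaly operator is in
$\mathbf T_2$, or in $\mathbf T_2^+$, exactly when
$N\sum_{n\ge N}|a_{n+k}-a_n|^2\to0$ uniformly as $k/N\to0$. On $H^p$, Rhaly
operators are governed by a mean Lipschitz condition when $1<p\le2$ (see
\cite{GG}), but this condition no longer gives boundedness when $p>2$ \cite{Shi}.

\smallskip\noindent\textbf{Question 2.}
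\emph{Which Rhaly operators are in $\mathbf T_p$, and how far from $\mathbf T_p$
are the others?}\smallskip

Both $T_\phi$ and $V_g$ are compressions of Calder\'on--Zygmund operators (see
Section~\ref{sec:cz} for the definition). This suggests a wider problem.

\smallskip\noindent\textbf{Question 3.}
\emph{Which compressed Calder\'on--Zygmund operators are in $\mathbf T_p$?}\smallskip

We answer Question 1 for $0<p<\infty$, and Questions 2 and 3 for $1<p<\infty$.

\begin{theorem}\label{thm:1}
Let $g\in\BMOA$.
\begin{enumerate}
\item If $1<p<\infty$, then $V_g\in\mathbf Q_p$. Moreover, there is one sequence in
$\mathbf T_0$ that converges to $V_g$ in the operator norm of $H^p(w)$ for every
$1<p<\infty$ and every $w\in A_p$.
\item If $0<p\le1$, then
$V_g\in\mathbf T_p\iff V_g\in\mathbf T_p^+\iff g\in\VMOA$.
\end{enumerate}
In particular, $\mathcal C\in\mathbf T_p$ if and only if $p>1$.
\end{theorem}

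For a sequence $a$, put $F_j(z)=\sum_{2^j\le n<2^{j+1}}a_nz^n$ for $j\ge0$. Let
$\chi_{L,j}$ be the indicator of $\{e^{it}:L2^{-j}<|t|\le\pi\}$, and set
\[
\tau_p(a)=\lim_{L\to\infty}\ \sup_{\|c\|_{\ell^p}\le1}
\Big\|\Big(\sum_{j\ge0}|c_j|^2\,2^{2j/p}|F_j|^2\chi_{L,j}\Big)^{1/2}\Big\|_p .
\]
When $p\le2$ this reduces to
\begin{equation}\label{eq:scalar}
\lim_{L\to\infty}\ \sup_{j\ge0}\ 2^{j/p}\|F_j\chi_{L,j}\|_p .
\end{equation}

\begin{theorem}\label{thm:2}
Let $1<p<\infty$ and let $\mathcal R_a$ be bounded on $H^p$. Then
\[
C_p^{-1}\tau_p(a)\le\dist(\mathcal R_a,\mathbf T_p^+)
\le\dist(\mathcal R_a,\mathbf Q_p)\le C_p\,\tau_p(a).
\]
Hence membership of $\mathcal R_a$ in any one of $\mathbf Q_p$, $\mathbf T_p$,
$\mathbf T_p^+$ is equivalent to $\tau_p(a)=0$. For $p>2$, the vanishing of
\eqref{eq:scalar} is not sufficient.
\end{theorem}

The Berezin transform of an operator $T$ is $\widetilde T(z)=\ip{Tk_z}{k_z}$, where
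$k_z(x)=\sqrt{1-|z|^2}/(1-\bar zx)$. Let $\cU$ be the uniformly closed span of the
functions $a\bar b$ on $\D$, with $a,b\in H^\infty$. By the Stone--Weierstrass and
corona theorems, $\cU$ consists of the functions that extend continuously to the
maximal ideal space of $H^\infty$.

\begin{theorem}\label{thm:3}
Let $K$ be a Calder\'on--Zygmund operator on $\T$, let $1<p<\infty$, and let
$T=PK|_{H^p}$. The following conditions are equivalent.
\begin{enumerate}
\item $T\in\mathbf T_p$.
\item $T\in\mathbf T_p^+$.
\item $\widetilde T\in\cU$.
\end{enumerate}
When they hold, one sequence in $\mathbf T_0$ converges to $T$ in norm on all the
spaces $H^r(w)$, $1<r<\infty$, $w\in A_r$.
\end{theorem}

The proofs in \cite{Sang,BS2} use the Mellin transform at the point $1$ and
$C^*$-functional calculus. A Mellin calculus for piecewise continuous symbols is
classical on $L^p$ as well \cite{Du}. These methods are tied to isolated singular
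points, while a $\BMOA$ function may be singular on the whole circle. We work
instead with interpolating sequences and stopping times. Xia's description of the
Toeplitz algebra of the Bergman space by a localization condition \cite{Xia} is a
precedent for our use of size estimates.

Section 2 sets up a topology that controls all the weighted norms at once. Section 3
contains the size condition, Theorem~\ref{thm:sparse}. Sections 4, 5 and 6 apply it
to prove Theorems~\ref{thm:1}, \ref{thm:2} and \ref{thm:3}.

\section{Weighted norms and singular integral operators}

For $z\in\D$ put
\[
\delta_z=1-|z|^2,\qquad \Po_z=|k_z|^2,\qquad
\varphi_z(\zeta)=\frac{z-\zeta}{1-\bar z\zeta}.
\]
For $f\in L^1(\T)$, we write $f(z)=\int f\Po_z\,dm$ for the Poisson extension. We
put $|E|=m(E)$ and $(u\otimes v)f=\ip fvu$, and identify $\phi\in L^\infty$ with its
multiplication operator. Let $M$ be the Hardy--Littlewood maximal operator and
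$M_sf=(M|f|^s)^{1/s}$. If $\Gamma(x)$ is the interior of the convex hull of $x\in\T$
and $\{|z|\le3/4\}$, put
\[
\Phi^*(x)=\sup_{\Gamma(x)}|\Phi|,\qquad
\mathcal Sf(x)=\Big(\int_{\Gamma(x)}|(Pf)'|^2dA\Big)^{1/2}.
\]
We refer to \cite{Ga} for Carleson measures, interpolating sequences and BMO, and to
\cite{GR} for weighted and vector-valued inequalities. The operators $M$, $P$ and
$\mathcal S$ are bounded on $L^p(w)$, uniformly when the characteristic $[w]_{A_p}$
stays bounded; for $\mathcal S$ see \cite{GW}.

For $A\in B(L^2)$ and $q\ge1$, let $\|A\|_{(q)}$ be the best constant in
\[
|\ip{Af}h|\le\|A\|_{(q)}\|f\|_{L^2(w)}\|h\|_{L^2(1/w)},
\qquad f,h\in L^\infty,\quad [w]_{A_2}\le q.
\]
These norms are submultiplicative and increase with $q$. The operators for which all
of them are finite form a metrizable topological $*$-algebra $\mathcal W$. We need
two standard facts.
\begin{itemize}
\item[(W1)] (Extrapolation, \cite{Duo}.) Given $1<p<\infty$ and $w\in A_p$, there are
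$q$ and $C$ such that $\|A\|_{B(L^p(w))}\le C\|A\|_{(q)}$ for all $A\in\mathcal W$.
\item[(W2)] (Reverse H\"older inequality.) Given $q$, there are $s=s(q)\in(1,2)$ and
$q_1$ such that $[w]_{A_2}\le q$ implies $[w^s]_{A_2}\le q_1$ and
$\|M_sf\|_{L^2(w)}\le q_1\|f\|_{L^2(w)}$.
\end{itemize}

\begin{definition}
Let $\cA_0$ be the algebra generated by $P$ and $L^\infty$, and let $\cI_0$ be its
ideal generated by the commutators $[P,\phi]$, $\phi\in L^\infty$. Their closures in
$\mathcal W$ are denoted by $\cA$ and $\cI$.
\end{definition}

Then $\cA$ is a $*$-algebra and $\cI$ is a $*$-ideal of $\cA$.

\begin{lemma}\label{lem:closure}
Suppose that $A_n\in\cI$, that $\sup_n\|A_n\|_{(q)}<\infty$ for every $q$, and that
$A_n\to A$ in the norm of $B(L^2)$. Then $A\in\cI$.
\end{lemma}

\begin{proof}
Passing to the limit in the defining inequality gives $A\in\mathcal W$. By (W2) and
Stein--Weiss interpolation between $L^2$ and $L^2(w^s)$,
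\[
\|A-A_n\|_{(q)}\le\|A-A_n\|_{B(L^2)}^{1-1/s}\,\|A-A_n\|_{(q_1)}^{1/s}\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compress}
If $A\in\cA$, then one sequence in $\mathbf T_0$ converges in norm to
$PA|_{H^p(w)}$ for all $1<p<\infty$ and $w\in A_p$. If $A\in\cI$, then
$PA|_{H^p}\in\mathbf Q_p$.
\end{lemma}

\begin{proof}
Compressions of elements of $\cA_0$ lie in $\mathbf T_0$, so (W1) gives the first
statement. On $H^p$ we have
$P\phi_1[P,\phi]\phi_2=T_{\phi_1}T_{\phi\phi_2}-T_{\phi_1\phi}T_{\phi_2}$. It
therefore remains to see that $T_\phi T_\psi-T_{\phi\psi}\in\mathbf Q_p$. By the
Douglas--Rudin theorem \cite[Chapter V]{Ga}, we may assume that $\phi=\bar ua$ and
$\psi=\bar vb$ with $u,v,a,b\in H^\infty$. The difference is then
$T_{\bar u}[T_a,T_{\bar v}]T_b$.
\end{proof}

\section{A sufficient condition on the size of a kernel}

A finite or infinite sequence $(z_n)$ in $\D$ is a \emph{Carleson sequence} if the
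measure with mass $\delta_n=\delta_{z_n}$ at each $z_n$ is a Carleson measure. Such a
sequence is a finite union of interpolating sequences \cite{DS}. Let $\omega_n$ be
the probability measure $\Po_{z_n}dm$.

\begin{definition}
A measurable function $K$ on $\T\times\T$ is a \emph{sparse kernel} if
\begin{equation}\label{eq:sparse}
|K(x,y)|\le\sum_n\delta_n\,\kappa_n(x,y)\,\Po_{z_n}(x)\Po_{z_n}(y),
\end{equation}
where $(z_n)$ is a Carleson sequence, $\kappa_n\ge0$, and
$\sup_n\|\kappa_n\|_{L^r(\omega_n\times\omega_n)}<\infty$ for every $r<\infty$.
\end{definition}

Fix a Carleson sequence. For complex functions $\kappa=(\kappa_n)$, let $A_\kappa$
be the operator whose kernel is the sum in \eqref{eq:sparse}. Let
$\|\kappa_n\|_{s\to r}$ be the norm of $\kappa_n$ as an integral operator from
$L^s(\omega_n)$ to $L^r(\omega_n)$. Carleson's inequality
$\int|\Phi|\,d\mu\le C\int\Phi^*dm$ for Carleson measures $\mu$ gives
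\[
\sum_n\delta_n\|f\|_{L^s(\omega_n)}\|h\|_{L^s(\omega_n)}\le C\int M_sf\,M_sh\,dm.
\]
Hence, with $s=s(q)$ from (W2) and $s'$ its conjugate exponent,
\begin{equation}\label{eq:basic}
\|A_\kappa\|_{(q)}\le C_q\sup_n\|\kappa_n\|_{s\to s'}
\le C_q\sup_n\|\kappa_n\|_{L^{s'}(\omega_n\times\omega_n)}.
\end{equation}

The next proof uses the paving theorem of Marcus, Spielman and Srivastava
\cite{MSS}: if a bounded matrix on $\ell^2$ has zero diagonal and $\varepsilon>0$,
then the index set has a finite partition such that the compression to each part has
norm at most $\varepsilon$.

\begin{lemma}\label{lem:poisson}
If $(z_n)$ is interpolating and $c\in\ell^\infty$, then
$\sum_nc_n\delta_n\Po_{z_n}\otimes\Po_{z_n}\in\cI$.
\end{lemma}

\begin{proof}
Put $k_n=k_{z_n}$ and $l_n(x)=\bar x\,\overline{k_n(x)}=\delta_n^{1/2}/(x-z_n)$.
These are Riesz sequences of unit vectors in $H^2$ and $(H^2)^\perp$. Let
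$X_c=\sum c_nl_n\otimes k_n$, and let $B$ be the Blaschke product with zeros $z_n$.
Since $\delta_n|B'(z_n)|\le1$, there is $h\in H^\infty$ with
$h(z_n)=c_n\delta_nB'(z_n)$ and $\|h\|_\infty\le C\|c\|_\infty$. For $f\in H^2$, the
$H^2$ functions $hf$ and $BX_cf$ agree at every $z_n$. So $\bar Bhf-X_cf\in H^2$, and
\[
X_c=(1-P)\bar BhP\in\cI_0,\qquad \|X_c\|_{(q)}\le C_q\|c\|_\infty .
\]

Apply the paving theorem to the off-diagonal part of the Gram matrix of $(l_n)$.
Write $i\sim n$ when $i$ and $n$ lie in the same part. Average
$X_\sigma^*X_{\sigma c}$ over the finitely many sign sequences $\sigma$ that are
constant on each part. The result is
\[
\sum_{i\sim n}c_n\ip{l_n}{l_i}\,k_i\otimes k_n .
\]
It lies in $\cI_0$, and its norms $\|\cdot\|_{(q)}$ are bounded independently of
$\varepsilon$. In $B(L^2)$ it is within $C\varepsilon\|c\|_\infty$ of
$\sum c_nk_n\otimes k_n$. By Lemma~\ref{lem:closure}, $\sum c_nk_n\otimes k_n\in\cI$.
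Averaging $X_{\sigma c}X_\sigma^*$ gives $\sum c_nl_n\otimes l_n\in\cI$ in the same
way. The identity $\delta_n^{1/2}\Po_{z_n}=k_n+z_nl_n$ finishes the proof.
\end{proof}

The following coloring lemma is known and is attributed to Ball; see \cite{BT}. We
recall its short proof.

\begin{lemma}\label{lem:color}
Let $(a_{ni})$ be a countable nonnegative matrix with row sums at most $1$. For every
$N$ there is a coloring $\gamma$ of the indices with $N$ colors such that
\[
\sum_{i\ne n,\ \gamma(i)=\gamma(n)}a_{ni}\le2/N\qquad\text{for all }n.
\]
\end{lemma}

\begin{proof}
By compactness we may take the matrix finite. By enlarging and perturbing its entries
we may take it stochastic and strictly positive. Choose $v_n>0$ with
$\sum_nv_na_{ni}=v_i$. The symmetric weights $v_na_{ni}+v_ia_{in}$ have row sums
$2v_n$. Take a coloring that minimizes the total weight of monochromatic pairs of
distinct indices. Recoloring $n$ cannot lower this total. So the monochromatic pairs
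containing $n$ have weight at most $2v_n/N$.
\end{proof}

\begin{lemma}\label{lem:rankone}
If $(z_n)$ is interpolating and $\kappa_n(x,y)=u_n(x)v_n(y)$ with $|u_n|,|v_n|\le1$,
then $A_\kappa\in\cI$.
\end{lemma}

\begin{proof}
Call a uniformly bounded sequence $\kappa$ \emph{good} if $A_{c\kappa}\in\cI$ for all
$c\in\ell^\infty$. By Lemma~\ref{lem:poisson}, the constant sequence $1$ is good.
Taking adjoints shows that $(\overline{\kappa_n(y,x)})$ is good whenever $\kappa$ is.
So it suffices to prove that if $\kappa$ is good and $|u_n|\le1$, then
$A_{u\kappa}\in\cI$, where $(u\kappa)_n=u_n(x)\kappa_n(x,y)$. Indeed, scalars can be
absorbed in $u_n$, so $u\kappa$ is then good.

First let the $u_n$ vanish outside pairwise disjoint sets $E_n$. Apply
Lemma~\ref{lem:color} to $a_{ni}=\omega_n(E_i)$. For each color $\nu$, let
$c^\nu\in\ell^\infty$ be the indicator of its class and let
$\phi_\nu=\sum_{\gamma(i)=\nu}u_i\in L^\infty$. Then
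\[
\sum_\nu\phi_\nu A_{c^\nu\kappa}=A_{\kappa'}\in\cI,
\qquad \kappa_n'(x,y)=\phi_{\gamma(n)}(x)\kappa_n(x,y).
\]
The functions $\kappa_n'-u_n\kappa_n$ are uniformly bounded and vanish outside sets
of $\omega_n\times\omega_n$-measure at most $2/N$. Letting $N\to\infty$ in
\eqref{eq:basic} gives $A_{u\kappa}\in\cI$.

In the general case, number the points so that $\delta_n$ is nonincreasing, and fix
an integer $L\ge1$. Let $I_n$ be the arc centered at $z_n/|z_n|$ with
$|I_n|=\min(1,L\delta_n)$, and put
\[
G_n=\Big\{x\in I_n:\sum_{i\ge n}\chi_{I_i}(x)\le L^3\Big\}.
\]
If $i\ge n$ and $I_i$ meets $I_n$, then $z_i$ lies in the Carleson box over $3I_n$.
These arcs $I_i$ therefore have total measure at most $CL^2\delta_n$. Chebyshev's
inequality gives $|I_n\setminus G_n|\le C\delta_n/L$. Since $\Po_{z_n}\le4/\delta_n$
and $\omega_n(\T\setminus I_n)\le C/L$, we obtain
\begin{equation}\label{eq:Gn}
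\omega_n(\T\setminus G_n)\le C/L .
\end{equation}
A point $x$ lies in at most $L^3$ of the sets $G_n$, as one sees from the least $n$
with $x\in G_n$. For $1\le k\le L^3$, let $E_n^k$ be the set of $x\in G_n$ for which
$n$ is the $k$th index with $x\in G_n$. For fixed $k$ these sets are pairwise
disjoint. By the first case, the operator associated with $(\chi_{G_n}u_n\kappa_n)$
is in $\cI$. Now let $L\to\infty$, using \eqref{eq:Gn} and \eqref{eq:basic}.
\end{proof}

\begin{theorem}\label{thm:sparse}
Every integral operator with a sparse kernel belongs to $\cI$.
\end{theorem}

\begin{proof}
Multiply each $\kappa_n$ by $K$ divided by the right side of \eqref{eq:sparse}. This
represents the operator as $A_\kappa$ with complex $\kappa_n$ obeying the same
bounds. We may assume that $(z_n)$ is interpolating. The part of $\kappa_n$ where
$|\kappa_n|>\lambda$ has $L^{s'}$ norm at most $\|\kappa_n\|_{L^{2s'}}^2/\lambda$. By
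\eqref{eq:basic} and scaling, we may also assume that $|\kappa_n|\le1$.

We now use the weak regularity lemma of Frieze and Kannan \cite{FK}. Given
$\varepsilon>0$, there is for each $n$ a partition of $\T$ into at most
$N(\varepsilon)$ sets with the following property. The conditional expectation
$\kappa_n'$ of $\kappa_n$ on the product partition, with respect to
$\omega_n\times\omega_n$, satisfies $\|\kappa_n-\kappa_n'\|_{\infty\to1}\le\varepsilon$.
(If a partition fails, then $\kappa_n-\kappa_n'$ has integral at least $c\varepsilon$
in modulus over some set $E\times E'$. Refining by $E$ and $E'$ raises
$\|\kappa_n'\|_{L^2}^2\le1$ by at least $c^2\varepsilon^2$.)

Each $\kappa_n'$ is a sum of at most $N(\varepsilon)^2$ products, so
$A_{\kappa'}\in\cI$ by Lemma~\ref{lem:rankone}. Since
$\|\kappa_n-\kappa_n'\|_{1\to\infty}\le2$, the Riesz--Thorin theorem gives
$\|\kappa_n-\kappa_n'\|_{s\to s'}\le2\varepsilon^{1/s'}$. Let $\varepsilon\to0$ in
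\eqref{eq:basic}.
\end{proof}

\section{Generalized Ces\`aro operators}

Put $G(z)=\log(1/|z|^2)$ and $d_z(x)=x(1-\bar zx)^{-2}$. Then
$\ip h{d_z}=(Ph)'(z)$ and $|d_z|=\Po_z/\delta_z$. The Littlewood--Paley identity reads
\begin{equation}\label{eq:LP}
\ip fh=f(0)\overline{h(0)}+\int_\D f'\,\overline{h'}\,G\,dA,\qquad f,h\in H^2.
\end{equation}
Hence the weak integral $\mathcal D\Psi=\int\Psi(z)d_z\,G\,dA$ defines a contraction
from $L^2(G\,dA)$ to $zH^2$, and $\mathcal D(f')=f-f(0)$.

Fix $g\in\BMOA$. Then $d\mu=|g'|^2G\,dA$ is a Carleson measure and
$|g'(z)|\le C/\delta_z$. Define the paraproduct
\[
\Pi_gf=\mathcal D(g'f),\qquad f\in L^2,
\]
where $f$ is extended harmonically. It is bounded on $L^2$ and agrees with $V_g$ on
$H^2$. The tent space inequality of Coifman, Meyer and Stein \cite[Theorem 1]{CMS}
bounds $\int|g'\Psi|\,\delta_z\,dA$ by
$C\int_\T(\int_{\Gamma(x)}|\Psi|^2dA)^{1/2}dm(x)$. Taking $\Psi=\Phi\cdot(Ph)'$, we get
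\begin{equation}\label{eq:tent}
|\ip{\mathcal D(g'\Phi)}h|\le C\int_\T\Phi^*\,\mathcal Sh\,dm .
\end{equation}
The singularity of $G$ is harmless here: $G$ is integrable, and on $|z|\le1/2$ we
have $|\Psi|\le C\Phi^*(x)\mathcal Sh(x)$ for every $x$.

For a dyadic arc $I$ with center $x_I$, put $z_I=(1-|I|)x_I$ and
\[
W_I=\{rx:x\in I,\ |I|/2<1-r\le|I|\}.
\]
These sets partition $\D$. Let $\av f_I$ be the mean of $f$ on $I$. A family
$\mathcal F$ of dyadic arcs is a \emph{Carleson family} if
$\sum_{F\in\mathcal F,\,F\subset I}|F|\le C|I|$ for all dyadic $I$. In that case
$(z_F)_{F\in\mathcal F}$ is a Carleson sequence. The next two lemmas are of a
standard type.

\begin{lemma}\label{lem:dyadic}
For $f\in L^2$ we have $\sum_I|I|\sup_{z\in W_I}|f(z)-\av f_I|^2\le C\|f\|_2^2$.
\end{lemma}

\begin{proof}
By the mean value property,
\[
\sum_I|I|\sup_{W_I}|f-f(z_I)|^2\le C\int|\nabla f|^2\delta_z\,dA\le C\|f\|_2^2 .
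\]
For $|I|=2^{-j}$ we have $f(z_I)-\av f_I=u_j(x_I)$, where, with $t=2^{-j}|n|$,
\[
\hat u_j(n)=\Big((1-2^{-j})^{|n|}-\frac{\sin\pi t}{\pi t}\Big)\hat f(n),
\qquad |\hat u_j(n)|\le C\min(t,1/t)|\hat f(n)|.
\]
Use the discrete Parseval identity, and the Cauchy--Schwarz inequality in each
residue class modulo $2^j$. This gives
\[
\sum_{|I|=2^{-j}}|I|\,|u_j(x_I)|^2\le C\sum_n(1+t)^{3/2}\min(t,1/t)^2|\hat f(n)|^2 .
\]
The sum over $j$ is at most $C\|f\|_2^2$.
\end{proof}

\begin{lemma}\label{lem:stop}
For each $\varepsilon>0$ there is a Carleson family $\mathcal F\ni\T$ with the
following property. Let $\pi I$ be the smallest member of $\mathcal F$ containing
$I$. Then, for every $F\in\mathcal F$,
\begin{equation}\label{eq:stop}
\sum_{I\notin\mathcal F,\ \pi I=F}\frac{\mu(W_I)}{|I|}\chi_I\le\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Start with $\T$. Let the children of a selected arc $F$ be the maximal dyadic arcs
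$F'\subsetneq F$ with $\sum_{F'\subset I\subsetneq F}\mu(W_I)/|I|>\varepsilon$. Then
\eqref{eq:stop} holds. Multiply the stopping inequality by $|F'|$ and sum over the
children. We get $\varepsilon\sum|F'|\le\sum\mu(W_I)$, where $I$ runs over the arcs
whose smallest strictly larger member of $\mathcal F$ is $F$. These collections of
arcs are disjoint for different $F$. So the descendants of any $F\in\mathcal F$ have
total measure at most $\varepsilon^{-1}\sum_{I\subset F}\mu(W_I)\le C|F|/\varepsilon$.
Applying this to the maximal members of $\mathcal F$ in a given arc proves the
Carleson condition.
\end{proof}

\begin{theorem}\label{thm:para}
For every $g\in\BMOA$ we have $\Pi_g\in\cI$.
\end{theorem}

\begin{proof}
Take $\mathcal F$ from Lemma~\ref{lem:stop}. For $z\in W_I$, put $\Phi_f(z)=f(z)$ if
$I\in\mathcal F$ and $\Phi_f(z)=\av f_{\pi I}$ otherwise. Let
$A_\varepsilon f=\mathcal D(g'\Phi_f)$. We check the three hypotheses of
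Lemma~\ref{lem:closure}.

\emph{Uniform bounds.} We have $\Phi_f^*\le CMf$. By \eqref{eq:tent},
$\|A_\varepsilon\|_{(q)}\le C_q$ independently of $\varepsilon$.

\emph{Convergence.} Since $\mathcal D$ is a contraction,
\[
\|(\Pi_g-A_\varepsilon)f\|_2^2\le
2\sum_{I\notin\mathcal F}\mu(W_I)\sup_{W_I}|f-\av f_I|^2
+2\sum_{I\notin\mathcal F}\mu(W_I)|\av f_I-\av f_{\pi I}|^2 .
\]
By \eqref{eq:stop} and Lemma~\ref{lem:dyadic}, the first sum is at most
$C\varepsilon\|f\|_2^2$. Let $f^F$ be the orthogonal projection of $f$ on the Haar
functions of the arcs $I$ with $\pi I=F$. For such arcs,
$\av f_I-\av f_F=\av{f^F}_I$. By \eqref{eq:stop} and orthogonality, the second sum is
at most $\varepsilon\sum_F\|Mf^F\|_2^2\le C\varepsilon\|f\|_2^2$.

\emph{Membership.} Let $\Omega_F$ be the union of the $W_I$ with $I\notin\mathcal F$
and $\pi I=F$, and put $u_F=\mathcal D(g'\chi_{\Omega_F})$. The kernel of
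$A_\varepsilon$ is
\[
\sum_{F\in\mathcal F}\Big(\int_{W_F}g'(z)d_z(x)\Po_z(y)\,G\,dA
+u_F(x)\frac{\chi_F(y)}{|F|}\Big).
\]
By Harnack's inequality, the integral is at most
$C\delta_{z_F}\Po_{z_F}(x)\Po_{z_F}(y)$ in modulus. Also
$\chi_F/|F|\le C\Po_{z_F}$. Since $\Omega_F$ lies in the Carleson box over $F$,
\eqref{eq:tent} gives $\|u_F\|_r\le C_r|F|^{1/r}$ for $1<r<\infty$. For $x\notin3F$,
the bound $|g'|G\le C$ on that box gives
\[
|u_F(x)|\le C|F|^2\dist(x,F)^{-2}\le C\delta_{z_F}\Po_{z_F}(x).
\]
On $3F$ we have $\delta_{z_F}\Po_{z_F}\asymp1$. So the functions
$u_F/(\delta_{z_F}\Po_{z_F})$ are uniformly bounded in $L^r(\Po_{z_F}dm)$ for each
$r$. The kernel is therefore sparse, and $A_\varepsilon\in\cI$ by
Theorem~\ref{thm:sparse}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
Part (1) follows from Theorem~\ref{thm:para} and Lemma~\ref{lem:compress}. From now
on let $0<p\le1$.

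Suppose that $g\in\VMOA$. The dilations $D_rf(z)=f(rz)$ are contractions of $H^p$
that tend strongly to the identity. Since $V_g$ is compact, $D_rV_g\to V_g$ in norm.
The projection $E_n$ onto $z^n$ has norm $O(n^{1/p})$, so
$D_rV_g=\sum r^nE_nV_g$ in norm. Each $E_nV_g$ has finitely many nonzero matrix
entries, so it is a polynomial in $S$ and $T_{\bar z}$. Thus $V_g\in\mathbf T_p$.

Conversely, suppose that $V_g\in\mathbf T_p^+$. If $T_\phi$ or $H_\phi$ is bounded on
$H^p$, then $(1-P)\phi$ maps $H^p$ boundedly into $L^p$. By real interpolation with
$H^2$ \cite{Pi}, it maps $H^1$ boundedly into $L^1$. By \cite{JPS} (see also
\cite{PV}), the mean oscillation of the antianalytic part of $\phi$ on an arc $I$ is
then $O(1/\log(2/|I|))$. So this part is in VMO, and $(1-P)\phi$ is compact on $H^2$
by Hartman's theorem. Consequently, for each finite sum of products $A$ of the
generators of $\mathbf T_p^+$, there is $\psi\in L^\infty$ such that
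\[
A-\psi:H^2\to L^2\quad\text{is compact.}
\]

Choose such an $A$ with $\|V_g-A\|_{B(H^p)}\le\varepsilon$. For a polynomial $f$,
both $(A-\psi)(z^kf)$ and $V_g(z^kf)$ tend to $0$ in $L^2$, the latter by
\eqref{eq:LP}. Hence $\|\psi f\|_p\le\varepsilon\|f\|_p$, and so
$\|\psi\|_\infty\le\varepsilon$.

For $a\in\D$ put $f_a=k_a^{2/p}$ and $h_a=\delta_a^{1/p}(V_gf_a)\circ\varphi_a$. Note
that $\|f_a\|_p=1$, and that $\|u\circ\varphi_a\|_r^r\le4\delta_a^{-1}\|u\|_r^r$ for
all $r>0$. Writing $V_g=(V_g-A)+\psi+(A-\psi)$, we obtain
\[
\|h_a\|_p^p\le8\varepsilon^p+\big\|2(A-\psi)\big(\delta_a^{1/p-1/2}f_a\big)\big\|_2^p .
\]
The functions $\delta_a^{1/p-1/2}f_a$ are bounded in $H^2$ and tend weakly to $0$ as
$|a|\to1$. Since $\varepsilon$ is arbitrary, $\|h_a\|_p\to0$.

Let $g_a=g\circ\varphi_a-g(a)$. The chain rule gives $g_a'=(1-\bar az)^{-2/p}h_a'$.
Integration by parts along a radius shows that
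\[
|g_a(x)|\le C_\eta\sup_{r<1}|h_a(rx)|
\qquad\text{for a.e. $x\in\T$ with }\big|x-a/|a|\big|\ge\eta .
\]
By the radial maximal theorem for $H^p$, $g_a\to0$ in measure. The functions $g_a$
are bounded in $L^4$ because $g\in\BMOA$. So $\|g_a\|_2\to0$, which means that
$g\in\VMOA$.

Finally, $g=-\log(1-z)$ is in $\BMOA\setminus\VMOA$, and for this symbol
$V_g=S\mathcal C$ and $\mathcal C=T_{\bar z}V_g$. This gives the last assertion.\qed

\section{Rhaly operators}

Fix $1<p<\infty$. In this section we write points of $\T$ as $e^{it}$, and $|t|$ is
the distance from $t$ to $2\pi\mathbb Z$. For a sequence of functions
$v=(v_j)_{j\ge0}$, put
\[
\tn v=\sup_{\|c\|_{\ell^p}\le1}\Big\|\Big(\sum_j|c_jv_j|^2\Big)^{1/2}\Big\|_p,
\qquad \tau(v)=\lim_{L\to\infty}\tn{(\chi_{L,j}v_j)} .
\]
Then $\sup_j\|v_j\|_p\le\tn v$, with equality for $p\le2$. On sequences with
$\tn v<\infty$, $\tau$ is a seminorm. By the Marcinkiewicz--Zygmund theorem,
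$\tn{(Tv_j)}\le\|T\|\,\tn v$ for every bounded operator $T$ on $L^p$, or on $H^p$ if
all $v_j\in H^p$.

Let $\Delta_k=\{2^{-k-1}\pi<|t|\le2^{-k}\pi\}$ for $k\ge0$, and let
$b_j(t)=2^{j/p}(1+2^j|t|)^{-1}$. We have
$\|b_j\chi_{\Delta_k}\|_p\le C\epsilon_{j-k}$, where $\epsilon_i=2^{i/p}/(1+2^i)$ is
summable over $\mathbb Z$. Multiplication by $\chi_{L,j}$ leaves only the terms with
$2^{j-k}>L/\pi$. Young's inequality on $\mathbb Z$ therefore gives
\begin{equation}\label{eq:b}
\tn b<\infty,\qquad\tau(b)=0 .
\end{equation}

The next lemma is a vector-valued form of the localization argument in
\cite[Section 4]{Sang}.

\begin{lemma}\label{lem:local}
Let $\tn v<\infty$ and $|\phi_j|\le1$. Then
\[
\tau((\phi_jv_j))\le\tau(v),\qquad\tau((Jv_j))=\tau(v),\qquad
\tau((Pv_j))\le C_p\tau(v).
\]
\end{lemma}

\begin{proof}
Only the last statement needs proof. Put $v_j''=\chi_{L,j}v_j$ and $v_j'=v_j-v_j''$.
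For $|t|>2L2^{-j}$, the Cauchy kernel and H\"older's inequality give
\[
|Pv_j'(t)|\le C\|v_j'\|_1/|t|\le C_L\tn v\,b_j(t).
\]
By \eqref{eq:b}, $\tau((Pv_j'))=0$. Hence $\tau((Pv_j))\le C_p\tn{v''}$. Let
$L\to\infty$.
\end{proof}

Choose $\psi\in C_c^\infty((1/2,4))$ equal to $1$ on $[1,2]$, and put
\[
Y_j(t)=\sum_n\psi(2^{-j}n)e^{int},\qquad
\Sigma_jf(t)=\sum_n\psi(2^{-j}n)s_n(f)e^{int}\qquad(f\in L^1).
\]
With $\theta_j(t)=2^j(1+2^j|t|)^{-4}$, Poisson summation gives $|Y_j|\le C\theta_j$
and $|Y_j'|\le C2^j\theta_j$. So the kernel of $\Sigma_j$ satisfies
\begin{equation}\label{eq:sigma}
\Big|\frac{Y_j(t)-Y_j(t-s)}{1-e^{-is}}\Big|
\le C\,\frac{\theta_j(t)+\theta_j(t-s)}{2^{-j}+|s|}.
\end{equation}
Define
\[
R_vf=\sum_{j\ge0}2^{-j/p}\,v_j*\Sigma_jf .
\]
If $u_j=2^{j/p}F_j$, then $R_u=S\mathcal R_a$ on $H^p$ and $\tau(u)=\tau_p(a)$. For
$p\le2$, the following bound is essentially the known one for Rhaly operators; see
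\cite{GG}.

\begin{lemma}\label{lem:Rv}
We have $\|R_v\|_{B(L^p)}\le C_p\tn v$.
\end{lemma}

\begin{proof}
Put $h_j(s)=2^{j/p'}(1+2^j|s|)^{-1}|f(s)|$. By \eqref{eq:sigma}, the $j$th term of
$R_vf$ is bounded by $CMy_j$, where $y_j=\|h_j\|_1|v_j|+|v_j|*h_j$. Its spectrum lies
in $(2^{j-1},2^{j+2})$. The Littlewood--Paley and Fefferman--Stein inequalities give
\[
\|R_vf\|_p\le C\Big\|\Big(\sum_jy_j^2\Big)^{1/2}\Big\|_p .
\]
Let
\[
c_j=\sum_{k\ge0}\frac{2^{(j-k)/p'}}{1+2^{j-k}}\,\|f\chi_{\Delta_k}\|_p ,
\]
so that $\|c\|_{\ell^p}\le C\|f\|_p$. H\"older's inequality on each $\Delta_k$ yields
\[
\|h_j\|_1\le Cc_j,\qquad |v_j|*h_j\le Cc_jM_{p'}v_j .
\]
If $p\le2$, then
$\|(\sum y_j^2)^{1/2}\|_p^p\le\sum\|y_j\|_p^p\le C\sum c_j^p\|v_j\|_p^p$. If $p>2$,
then $y_j\le CM_{p'}(c_jv_j)$, and $M_{p'}$ is bounded on $L^p(\ell^2)$ because
$p'<2<p$. In both cases the lemma follows.
\end{proof}

\begin{lemma}\label{lem:Rcut}
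If $\tn v<\infty$ and, for some $L$, $\chi_{L,j}v_j=0$ for all $j$, then $R_v\in\cI$.
\end{lemma}

\begin{proof}
Constants may depend on $v$ and $L$. H\"older's inequality gives
$2^{-j/p}\|v_j\|_1\le C2^{-j}$. By the support condition,
$2^{-j/p}|v_j|*\theta_j\le C2^{-j}\theta_j$. So, by \eqref{eq:sigma}, the kernel of
$R_v$ satisfies
\[
|K(t,s)|\le C\sum_j\frac{(1+2^j|t|)^{-4}+(1+2^j|t-s|)^{-4}}{2^{-j}+|s|}.
\]
Put $d=|t|+|s|$. If $\rho$ is $|t|$ or $|t-s|$, then
$(1+2^j\rho)(2^{-j}+|s|)\ge2^{-j}+d/2$. Summing separately over $2^{-j}\ge d$ and
$2^{-j}<d$, we get
\[
|K(t,s)|\le\frac Cd\Big(1+\log\frac d{|t|}+\log\frac d{|t-s|}\Big).
\]
Take the Carleson sequence $z_n=1-2^{-n}$, $n\ge0$. On the set where
$2^{-n}\pi<d\le2^{1-n}\pi$, we have
$\delta_n\Po_{z_n}(e^{it})\Po_{z_n}(e^{is})\asymp1/d$. Let $\kappa_n$ be the
restriction to this set of the expression in parentheses. By scaling, the $\kappa_n$
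are uniformly bounded in $L^r(\omega_n\times\omega_n)$ for each $r$. Thus $K$ is
sparse, and Theorem~\ref{thm:sparse} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
Let $u_j=2^{j/p}F_j$, and consider the analytic polynomials
$f_j=2^{j/p}\bar z(1-z)Y_j$. Then $|f_j|\le Cb_j$ and
$s_n(f_j)=2^{j/p}\psi(2^{-j}n)$. Hence
\[
u_j=\big(z^{2^j}P\bar z^{2^j}-z^{2^{j+1}}P\bar z^{2^{j+1}}\big)S\mathcal R_af_j .
\]
In particular $\tn u<\infty$. Let $A$ be a finite sum of products of Toeplitz and
Hankel operators. By \eqref{eq:b} and Lemma~\ref{lem:local}, $\tau((Af_j))=0$. The
same lemma now gives
\[
\tau_p(a)=\tau(u)\le C\,\tau\big(((\mathcal R_a-A)f_j)\big)\le C\|\mathcal R_a-A\| .
\]
This proves the lower bound.

For the upper bound, put $u_j''=\chi_{L,j}u_j$ and $u'=u-u''$. By
Lemmas~\ref{lem:Rcut} and \ref{lem:compress}, $T_{\bar z}R_{u'}|_{H^p}\in\mathbf Q_p$.
By Lemma~\ref{lem:Rv}, its distance from $\mathcal R_a=T_{\bar z}R_u|_{H^p}$ is at
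most $C_p\tn{u''}$. Let $L\to\infty$.

Finally, let $p>2$ and $g_N=2^{-N/p'}\sum_{0\le n<2^N}z^n$ for $N\ge1$. Then
$|g_N|\le Cb_N$ and $\|g_N\|_p\asymp1$. Define $a$ by
\[
u_j=N^{1/p-1/2}z^{2^j}g_N\qquad\text{for }N^2\le j<N^2+N,
\]
and $u_j=0$ for all other $j$. H\"older's inequality in each group of indices,
together with \eqref{eq:b}, gives $\tn u<\infty$. So $\mathcal R_a$ is bounded, by
Lemma~\ref{lem:Rv}. Since $\|u_j\|_p\to0$, the limit \eqref{eq:scalar} is zero. Now
take $c_j=N^{-1/p}$ on the $N$th group and $c_j=0$ elsewhere. This shows that
$\tn{(\chi_{L,j}u_j)}\ge\|g_N\chi_{L,N^2}\|_p$. Letting $N\to\infty$ gives a positive
lower bound independent of $L$. Hence $\tau_p(a)>0$.\qed

\section{Calder\'on--Zygmund operators and the Berezin transform}\label{sec:cz}

We begin with a necessary condition. A Bergman space analogue of its Toeplitz part is
due to Axler and Zheng \cite{AZ}. Let $U_zf=k_z\cdot(f\circ\varphi_z)$. This
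self-adjoint unitary operator on $L^2$ commutes with $P$. Moreover,
$U_z\phi U_z=\phi\circ\varphi_z$, $U_zk_z=1$, and $U_zk_\zeta$ is a unimodular
multiple of $k_{\varphi_z(\zeta)}$.

\begin{proposition}\label{prop:berezin}
If $1<p<\infty$ and $T\in\mathbf T_p^+$, then $\widetilde T\in\cU$.
\end{proposition}

\begin{proof}
Since $\|k_z\|_p\|k_z\|_{p'}\le C_p$, we may assume that $T$ is a finite sum of
products of generators. As $J\cA_0J=\cA_0$ and $J^2=1$, it is then the compression of
$A+A'J$ with $A,A'\in\cA_0$.

Let $\mathcal L$ be the closed span in $B(H^2)$ of the operators $T_aT_b^*$,
$a,b\in H^\infty$. The Berezin transform of $T_aT_b^*$ is $a\bar b$. For real $\phi$
and small $t$, take an outer function $a$ with $|a|^{-2}=1-t\phi$. Wiener--Hopf
factorization gives $(1-tT_\phi)^{-1}=T_aT_a^*$. Differentiating at $t=0$ shows that
$T_\phi\in\mathcal L$. Since $T_aT_b^*T_cT_d^*=T_aT_{\bar bc}T_d^*$, it follows that
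$\mathcal L$ is an algebra containing $\mathbf T_0$. Hence $\widetilde A\in\cU$.

It remains to treat $\sigma(z)=\ip{A'Jk_z}{k_z}$. The operators $U_zA'U_z$ are
uniformly bounded on $L^{3/2}$, and $|U_zJk_z|=|k_{\varphi_z(\bar z)}|$. Thus
\[
|\sigma(z)|\le C\|k_{\varphi_z(\bar z)}\|_{3/2}
\le C\big(1-|\varphi_z(\bar z)|^2\big)^{1/6}.
\]
Pass to the strip coordinate $\xi=s+it=\log\frac{1+z}{1-z}$. The last estimate says
that $\sigma\to0$ uniformly as $|t|\to\pi/2$. Being the Berezin transform of a
bounded operator, $\sigma$ is Lipschitz for the hyperbolic metric. So it is uniformly
continuous on the strip for the Euclidean metric. Use a partition of unity in $t$ and
Gaussian convolution in $s$. They approximate $\sigma$ uniformly by finite sums of
products $\eta(t)h(s)$, where $\eta\in C[-\pi/2,\pi/2]$ and $h$ is entire and bounded
on every horizontal strip. The $C^*$-algebra $\cU$ contains $|e^{i\xi}|^2=e^{-2t}$,
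hence also $t$ and $\eta(t)$. It contains
$h(s)=\sum_kh^{(k)}(\xi)(-it)^k/k!$ too, since this series converges uniformly by
Cauchy's estimates.
\end{proof}

A \emph{Calder\'on--Zygmund operator} is a bounded operator $K$ on $L^2$ that is
given by a kernel $K(x,y)$ on pairs of functions with disjoint closed supports,
where, for some $\alpha\in(0,1)$,
\[
|K(x,y)|\le\frac C{|x-y|},\qquad
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\frac{C|x-x'|^\alpha}{|x-y|^{1+\alpha}}
\]
whenever $|x-x'|\le|x-y|/2$. Such operators lie in $\mathcal W$ and map $L^\infty$
into BMO. Multiplication operators are examples, with zero kernel.

Let $P_0=zP\bar z\in\cA_0$ be the projection onto $zH^2$, and put
\[
e_z=\delta_z^{3/2}d_z,\qquad d\lambda=\delta_z^{-3}G\,dA,\qquad
\varrho(z,\zeta)=\frac{\delta_z\delta_\zeta}{|1-\bar z\zeta|^2}
=1-|\varphi_z(\zeta)|^2 .
\]
By \eqref{eq:LP}, $P_0=\int e_z\otimes e_z\,d\lambda$. We have
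$|e_z|=\delta_z^{1/2}\Po_z$ and $|\ip{e_z}{e_\zeta}|\le2\varrho(z,\zeta)^{3/2}$. The
measure $\lambda$ is finite on $|z|\le1/2$, and comparable to hyperbolic area
elsewhere. Hence
\begin{equation}\label{eq:rho}
\sup_z\int\varrho(z,\xi)^\gamma\,d\lambda(\xi)<\infty\qquad(\gamma>1).
\end{equation}

\begin{lemma}\label{lem:picz}
For $g\in\BMOA$, the paraproduct $\Pi_g$ is a Calder\'on--Zygmund operator with
$\Pi_g1=g-g(0)$ and $\Pi_g^*1=0$.
\end{lemma}

\begin{proof}
The two identities follow from the definition. The kernel
$\int g'(z)d_z(x)\Po_z(y)G\,dA$ is bounded by
$C\int\delta_z\Po_z(x)\Po_z(y)\,d\lambda$. By the semigroup property of the Poisson
kernel, this is at most
\[
C\int_0^1\frac{dt}{t^2+|x-y|^2}\le\frac C{|x-y|}.
\]
For $u=d_z$ or $u=\Po_z$ we have
$|u(x)-u(x')|\le C(|x-x'|/\delta_z)^{1/2}(|u(x)|+|u(x')|)$. This inserts the factor
$(|x-x'|/t)^{1/2}$ in the integral and gives the smoothness condition with
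$\alpha=1/2$.
\end{proof}

The next lemma is the almost orthogonality estimate behind the $T(1)$ theorem; see
\cite[Chapter 8]{MC}.

\begin{lemma}\label{lem:almost}
If $K$ is a Calder\'on--Zygmund operator with $K1=K^*1=0$, and $\beta=(1+\alpha)/2$,
then $|\ip{Ke_z}{e_\zeta}|\le C\varrho(z,\zeta)^\beta$.
\end{lemma}

\begin{proof}
A \emph{bump} for an arc $I$ is a Lipschitz function $u$ of mean zero, supported in
$I$, with $|u|\le|I|^{-1/2}$ and $|u'|\le|I|^{-3/2}$. Let $u,v$ be bumps for $I,I'$.
We claim that
\[
|\ip{Ku}v|\le C(|I||I'|)^\beta\big(|I|+|I'|+\dist(I,I')\big)^{-2\beta}.
\]
By symmetry assume that $|I|\le|I'|$, and let $x_I$ be the center of $I$. Outside
$5I$ we have $|Ku(x)|\le C|I|^{1/2+\alpha}|x-x_I|^{-1-\alpha}$. This proves the claim
when $\dist(I,I')\ge20|I'|$. Otherwise, use $K^*1=0$ to replace $v$ by $v-v(x_I)$.
The $L^2$ bound on $5I$ and the pointwise bound outside $5I$ give
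$|\ip{Ku}v|\le C(|I|/|I'|)^{1/2+\alpha}$, which proves the claim.

The function $e_z$ has mean zero, and
$|e_z^{(k)}(x)|\le C\delta_z^{3/2}|1-\bar zx|^{-2-k}$ for $k=0,1$. Cut it off smoothly
to the arcs centered at $z/|z|$ of measure $\min(1,2^i\delta_z)$, correct the means,
and take successive differences. This gives $e_z=C\sum_i2^{-3i/2}u_i$, with bumps
$u_i$ for those arcs. Do the same for $e_\zeta$ and sum the claim, using $\beta<3/2$.
\end{proof}

For bounded measurable functions $\Theta$ on $\D\times\D$ and $\sigma$ on $\D$,
consider the weak integrals
\[
\Op(\Theta)=\iint\Theta(\zeta,z)\,e_\zeta\otimes e_z\,d\lambda(\zeta)\,d\lambda(z),
\qquad L_\sigma=\int\sigma(z)\,e_z\otimes e_z\,d\lambda(z).
\]

\begin{lemma}\label{lem:op}
Let $1/2<\beta<1$.
\begin{enumerate}
\item If $|\Theta|\le\varrho^\beta$, then $\|\Op(\Theta)\|_{(q)}\le C_{q,\beta}$.
\item If $\sigma\in\cU$, then $L_\sigma\in\cA$ and
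$|\ip{L_\sigma e_z}{e_\zeta}|\le C\varrho(z,\zeta)^\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=\sqrt{1-t}\,x$. Then $d\lambda=t^{-1}d\nu(t)\,dm(x)$, where
$d\nu=t^{-2}\log\frac1{1-t}\,dt$ on $(0,1)$. Put $f_t(x)=t|(Pf)'(z)|$, so that
$|\ip f{e_z}|=t^{1/2}f_t(x)$. The radial square function is dominated by
$C\mathcal Sf$. So, for $[w]_{A_2}\le q$,
\begin{equation}\label{eq:gfun}
\int\|f_t\|_{L^2(w)}^2\,d\nu(t)\le C_q\|f\|_{L^2(w)}^2 .
\end{equation}

(1) For $\zeta=\sqrt{1-s}\,y$ we have $|1-\bar z\zeta|\asymp s+t+|x-y|$. Therefore
\[
|\ip{\Op(\Theta)f}h|\le C\iint\Big(\frac{st}{(s+t)^2}\Big)^{\beta-1/2}
\Big(\int_\T Mf_t\cdot h_s\,dm\Big)d\nu(t)\,d\nu(s).
\]
The first factor in the integrand has uniformly bounded $\nu$-integral in each
variable. Schur's test, the maximal theorem, and \eqref{eq:gfun} for $w$ and $1/w$
give the bound.

(2) By \eqref{eq:gfun}, $\|L_\sigma\|_{(q)}\le C_q\|\sigma\|_\infty$. For
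$a\in H^\infty$, the function $L_af$ is the primitive of $a\cdot(Pf)'$ that vanishes
at $0$. So $L_a=(a-\Pi_a)P_0$, which is in $\cA$ by Theorem~\ref{thm:para}. By
\eqref{eq:LP}, $L_{a\bar b}=L_b^*L_a$ for $a,b\in H^\infty$. Hence $L_\sigma\in\cA$
for all $\sigma\in\cU$. Finally, $\varrho(z,\xi)\varrho(\xi,\zeta)\le4\varrho(z,\zeta)$,
so
\[
|\ip{L_\sigma e_z}{e_\zeta}|\le C\varrho(z,\zeta)^\beta
\int\big(\varrho(z,\xi)\varrho(\xi,\zeta)\big)^{3/2-\beta}d\lambda(\xi).
\]
The integral is bounded, by the Cauchy--Schwarz inequality and \eqref{eq:rho}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}
Clearly (1) implies (2), and (2) implies (3) by Proposition~\ref{prop:berezin}.
Assume (3). By Lemma~\ref{lem:compress}, it is enough to show that $PKP\in\cA$.

Write $K1=c+g_1+\bar g_2$ and $K^*1=\bar c+g_3+\bar g_4$, where $g_i\in\BMOA$ and
$g_i(0)=0$. Let $\overline\Pi_gf=\overline{\Pi_g\bar f}$, so that
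$P\overline\Pi_g=0$. By Lemma~\ref{lem:picz},
\[
K_0=K-c-\Pi_{g_1}-\overline\Pi_{g_2}-\Pi_{g_3}^*-\overline\Pi_{g_4}^{\,*}
\]
is a Calder\'on--Zygmund operator with $K_01=K_0^*1=0$. By Theorem~\ref{thm:para},
$P(K-K_0)P\in\cA$. So $\sigma=\widetilde{K_0}\in\cU$, by
Proposition~\ref{prop:berezin}. Put $R=PK_0P-L_\sigma$ and
$\Theta(\zeta,z)=\ip{Re_z}{e_\zeta}$. By Lemmas~\ref{lem:almost} and \ref{lem:op},
$|\Theta|\le C\varrho^\beta$ for some $\beta\in(1/2,1)$, and
$R=P_0RP_0=\Op(\Theta)$. Since $L_\sigma\in\cA$, it suffices to prove that $R\in\cI$.

Fix $\varepsilon>0$ and let $E=\{z:\sup_\zeta|\Theta(\zeta,z)|>\varepsilon\}$. We
claim that there are $r<1$ and $\eta>0$ such that
\begin{equation}\label{eq:osc}
\sup_{|\xi|\le r}|\sigma(\varphi_z(\xi))-\sigma(z)|>\eta\qquad(z\in E).
\end{equation}
If not, there are $z_n,\zeta_n$ with $|\Theta(\zeta_n,z_n)|>\varepsilon$ such that
$\sigma\circ\varphi_{z_n}-\sigma(z_n)\to0$ locally uniformly. These functions are the
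Berezin transforms of the uniformly bounded operators
$U_{z_n}(PK_0-\sigma(z_n))U_{z_n}$ on $H^2$. The Berezin transform is injective, so
the operators tend weakly to $0$. The vector $U_ze_\zeta$ has norm at most $\sqrt2$
and lies in the span of $k_\xi$ and $d_\xi$, where $\xi=\varphi_z(\zeta)$. Since
$\varrho(z_n,\zeta_n)$ is bounded below, the vectors $U_{z_n}e_{z_n}$ and
$U_{z_n}e_{\zeta_n}$ stay in a compact set. Hence
$\ip{(K_0-\sigma(z_n))e_{z_n}}{e_{\zeta_n}}\to0$. Also
\[
|\ip{(L_\sigma-\sigma(z_n))e_{z_n}}{e_{\zeta_n}}|
\le4\int|\sigma(\xi)-\sigma(z_n)|\,\varrho(z_n,\xi)^{3/2}d\lambda(\xi)\to0,
\]
by \eqref{eq:rho} with $\gamma=5/4$. Thus $\Theta(\zeta_n,z_n)\to0$, a contradiction.

Let $\mathcal F$ consist of the dyadic arcs $F$ with $W_F\cap E\ne\emptyset$.
Approximate $\sigma$ within $\eta/4$ by a finite sum $\sum a_i\bar b_i$ with
$a_i,b_i\in H^\infty$. By \eqref{eq:osc}, for each $F\in\mathcal F$ one of the
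$a_i,b_i$ oscillates by a fixed positive amount on a hyperbolic disk of fixed radius
about $z_F$. So the Carleson measure $\sum_i(|a_i'|^2+|b_i'|^2)\delta_z\,dA$ gives
mass at least $c|F|$ to the concentric disk of twice that radius. These disks have
bounded overlap. Hence $\mathcal F$ is a Carleson family.

Let $\Theta_\varepsilon=\Theta\chi_{\{|\Theta|>\varepsilon\}}$. Where
$\Theta_\varepsilon(\zeta,z)\ne0$, both points are within a fixed hyperbolic distance
of $z_F$ for some $F\in\mathcal F$. By Harnack's inequality, the kernel of
$\Op(\Theta_\varepsilon)$ is bounded by
$C_\varepsilon\sum_F\delta_{z_F}\Po_{z_F}(x)\Po_{z_F}(y)$. So
$\Op(\Theta_\varepsilon)\in\cI$ by Theorem~\ref{thm:sparse}. Choose $\vartheta>0$
with $(1-\vartheta)\beta>1/2$. Then
$|\Theta-\Theta_\varepsilon|\le C\varepsilon^\vartheta\varrho^{(1-\vartheta)\beta}$,
and Lemma~\ref{lem:op}(1) gives
$\|R-\Op(\Theta_\varepsilon)\|_{(q)}\le C_q\varepsilon^\vartheta$. Hence
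$R\in\cI$.\qed

\begin{remark}
Theorem~\ref{thm:3} does not extend to arbitrary bounded operators. The operator
$Tf(z)=f(-z)$ has Berezin transform $(1-|z|^2)/(1+|z|^2)\in\cU$. However,
$S^{*k}TS^k=(-1)^kT$ does not converge strongly, so $T\notin\mathbf T_2^+$ by
\cite{BH}.
\end{remark}

\section{AI disclosure}
This paper, including its proofs, was written by an AI system. It has not been
refereed.

\end{document}
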